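\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand\C{{\mathbb C}}
\newcommand\R{{\mathbb R}}
\newcommand\Z{{\mathbb Z}}
\newcommand\N{{\mathbb N}}
\newcommand\cH{{\mathcal H}}
\newcommand\cD{{\mathcal D}}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\diag}{diag}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{The optimal constant in Gershgorin-type spectral inclusions\\ by square submatrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $\tau$ method of Chandler-Wilde, Chonchaiya and Lindner covers the $\eps$-pseudospectrum of a block-tridiagonal matrix by the $(\eps+\eps_n)$-pseudospectra of its sections of $n$ consecutive blocks. When both off-diagonals are non-zero, $\eps_n\sim\pi r/n$, where $r$ is the sum of their norms. We find the best inclusion of this kind to leading order. The optimal constant is neither $\pi$ nor the value $\pi/2$ that the standard examples suggest, but $c_*\approx2.3636$. More generally, $\eps+\eps_n$ can be replaced by $(r/n)F(n\eps/r)+12r/n^2$, for an explicit function $F$ with $F(0)=c_*$, and $F$ cannot be lowered at any point. For fixed $\eps>0$ the penalty is $O(n^{-2})$, for square and for rectangular sections. The inclusions hold for arbitrary block matrices.
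\end{abstract}

\section{Introduction, main results, and related work}\label{sec:intro}

Let $A=[a_{ij}]_{i,j=1}^N$ be a square complex matrix, partitioned into blocks $a_{ij}\in\C^{m_i\times m_j}$. We ask how accurately the spectrum and pseudospectra of $A$ can be located from the sections
\[
A_{n,k}:=[a_{ij}]_{i,j=k+1}^{k+n},\qquad 1\le n\le N,\quad 0\le k\le N-n.
\]
Matrix norms are $2$-norms, $\nu(E)$ is the smallest singular value of $E$, and
\[
\Spec_\eps A:=\{\lambda\in\C:\nu(A-\lambda I)\le\eps\},\qquad \eps\ge0,
\]
so that $\Spec_0A=\Spec A$. For $d\in\Z$, let $A^{(d)}$ be the matrix that keeps the blocks of $A$ with $i-j=d$ and is otherwise zero. Put
\[
r_d:=\|A^{(d)}\|=\max_j\|a_{j+d,j}\|,\qquad \rho_1:=\sum_d|d|\,r_d,\qquad \rho_2:=\sum_d d^2r_d .
\]
We write $r_L:=r_1$, $r_U:=r_{-1}$ and $r:=r_L+r_U$. If $A$ is block-tridiagonal then $\rho_1=\rho_2=r$.

Chandler-Wilde and Lindner \cite{CWL}, building on their work with Chonchaiya on bi-infinite matrices \cite{CCL}, prove two families of inclusions. Let $B$ be the block-tridiagonal part of $A$, let $C:=A-B$, and let $\eps_n:=2r\sin(\theta_n/2)+\|C\|$, where $\theta_n\in[\frac{\pi}{2n+1},\frac{\pi}{n+2}]$ solves
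\begin{equation}\label{eq:theta}
2\sin(\theta/2)\cos((n+\tfrac12)\theta)+r_Lr_Ur^{-2}\sin((n-1)\theta)=0 .
\end{equation}
Their \emph{$\tau$ method} \cite[Theorem 1.1]{CWL} places $\Spec_\eps A$ in a set $\Sigma^n_\eps(A)$ which, for $n>2$, is the intersection of two unions. The first is the union of the $(\eps+\eps_n)$-pseudospectra of the $B_{n,k}$ and of the smaller sections at the two corners of $B$. The second is $\bigcup_k\Spec_{\eps+\eps_{n-2}}B_{n,k}$. Their \emph{$\tau_1$ method} uses rectangular sections of $B$, at the level $\eps+2r\sin(\pi/(2n+2))+\|C\|$.

If $r_Lr_U=0$ then $\theta_n=\pi/(2n+1)$, and the shift operator shows that this cannot be improved for the spectrum \cite{CCL}. If $r_Lr_U>0$, as for every Hermitian matrix with $r>0$, then \eqref{eq:theta} gives $n\theta_n\to\pi$. The penalty is then asymptotically twice what is needed for either the Jordan block or the discrete Laplacian. Later papers carry these methods to band operators on groups \cite{CLS}, to metric measure spaces \cite{Wit}, to unbounded operators \cite{BLW} and to periodised sections \cite{LS}; see also the independent work \cite{HMT}. The most recent treatment of the $\tau$ method known to us, \cite{CLS}, recovers the same $\eps_n$ in the tridiagonal case. All these arguments multiply a pseudo-eigenvector by a scalar cut-off and average over the position of the cut-off.

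We determine the optimal constant, and the optimal dependence on $\eps$, by a different argument. Our results are stated in \S\ref{sec:tau} and \S\ref{sec:tau1}. After some preparation in \S\ref{sec:tools}, we construct in \S\ref{sec:flag} a decomposition of $L^2(\R;\C^2)$ that is almost invariant under translations. We deduce the inclusions from it in \S\ref{sec:proofs}. The examples in \S\ref{sec:examples} prove optimality, and \S\ref{sec:concl} lists what remains open.

\subsection{The $\tau$ method: square sections}\label{sec:tau}

For $\gamma\ge1$, let $\kappa>0$ and $\omega\in(\pi/2,\pi)$ solve
\begin{equation}\label{eq:par}
\alpha=\gamma\beta,\qquad \frac{\alpha(1-\alpha)}{\kappa^2}=\frac{\beta(1+\beta)}{\omega^2},\qquad\text{where}\quad \alpha:=\kappa\tanh\kappa,\quad \beta:=-\omega\cot\omega .
\end{equation}
Define a function $x\mapsto F(x)$ parametrically by
\begin{equation}\label{eq:F}
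F=\sqrt{(1+\gamma)(\omega^2-\kappa^2/\gamma)},\qquad x=\frac{\gamma-1}{\gamma+1}\,F .
\end{equation}
Lemma \ref{lem:F} shows that this defines a continuous function on $[0,\infty)$, with
\begin{equation}\label{eq:Fb}
\sqrt{x^2+c_*^2}\ \le\ F(x)\ \le\ \min\big\{x+c_*,\ \sqrt{x^2+\pi^2}\big\},\qquad c_*:=F(0).
\end{equation}
At $\gamma=1$ one finds $\kappa\approx0.8930$ and $\omega\approx1.8949$, so that
\[
c_*=\sqrt{2(\omega^2-\kappa^2)}\approx2.3636\approx0.752\,\pi .
\]
Set
\[
\delta_n(\eps):=\frac{\rho_1}{n}\,F\Big(\frac{n\eps}{\rho_1}\Big)+\frac{12\rho_2}{n^2},
\]
with $\delta_n(\eps):=\eps$ in the trivial case $\rho_1=0$.

\begin{theorem}[\bf Inclusion by square sections]\label{thm:tau}
For every block matrix $A$, every $\eps\ge0$ and $1\le n\le N$,
\[
\Spec_\eps A\ \subset\ \bigcup_{k=0}^{N-n}\Spec_{\delta_n(\eps)}A_{n,k}.
\]
In particular, if $A$ is block-tridiagonal, this holds with $\eps+c_*r/n+12r/n^2$ in place of $\delta_n(\eps)$.
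\end{theorem}

\begin{theorem}[\bf Optimality]\label{thm:opt}
Let $a,b>0$, $r=a+b$, $x\ge0$ and $0\le y<F(x)$. For all sufficiently large $n$ and every $\eps>xr/n$, there is a block-tridiagonal $A$, with $r_L=a$, $r_U=b$ and $N>n$, such that
\[
0\in\Spec_\eps A\qquad\text{but}\qquad 0\notin\bigcup_{k=0}^{N-n}\Spec_{yr/n}A_{n,k}.
\]
If $a=b$, then $\eps=xr/n$ is also allowed, and $A$ can be taken Hermitian.
\end{theorem}

\begin{remark}[\bf The best possible level]
Fix $r_L,r_U>0$. Let $\delta_n^{\rm opt}(\eps)$ be the infimum of those $\delta$ for which $\Spec_\eps A\subset\bigcup_k\Spec_\delta A_{n,k}$ for all block-tridiagonal $A$ with these values of $r_L$ and $r_U$. By the two theorems and the continuity of $F$,
\[
\lim_{n\to\infty}\frac nr\,\delta^{\rm opt}_n\Big(\frac{xr}{n}\Big)=F(x)
\]
for every $x>0$, and also for $x=0$ if $r_L=r_U$. Thus every eigenvalue of a Hermitian block-tridiagonal matrix is within $c_*r/n+12r/n^2$ of an eigenvalue of some $A_{n,k}$, and no smaller constant than $c_*$ will do.
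\end{remark}

\begin{remark}[\bf Comparison with \cite{CWL}]
We have $\Spec_\eps A\subset\Spec_{\eps+\|C\|}B$. Applying Theorem \ref{thm:tau} to $B$ therefore replaces $\eps_n$ by
\[
c_*r/n+12r/n^2+\|C\|,
\]
and needs no corner sections. Whenever $r_Lr_U>0$, the resulting set lies in $\Sigma_\eps^n(A)$ for all large $n$. If $r_L=r_U$ then $\theta_n>\pi/(n+3)$ \cite[\S5.1.2]{CWL}, and $n\ge27$ is enough. For small $n$, or when $r_Lr_U=0$, the bound of \cite{CWL} can be the better one, and the two sets can be intersected. One can also apply Theorem \ref{thm:tau} to $A$ itself and avoid the term $\|C\|$. Such a direct treatment of several diagonals is due to \cite{CLS}.
\end{remark}

\subsection{The $\tau_1$ method: rectangular sections}\label{sec:tau1}

Let $A^+_{n,k}$ consist of the block columns $k+1,\dots,k+n$ of $A$, and put $\Spec_\eps A^+_{n,k}:=\{\lambda:\nu((A-\lambda I)^+_{n,k})\le\eps\}$. For block-tridiagonal $A$ these are the sets used in \cite{CWL}. Let
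\[
\eta_n:=2\sin\frac{\pi}{2n+2},\qquad \delta'_n(\eps):=\sqrt{\eps^2+\eta_n^2(\rho_1^2+\eps\rho_2)} .
\]

\begin{theorem}[\bf Inclusion by rectangular sections]\label{thm:tau1}
For every block matrix $A$, every $\eps\ge0$ and $1\le n\le N$,
\[
\Spec_\eps A\ \subset\ \bigcup_{k=0}^{N-n}\Spec_{\delta'_n(\eps)}A^+_{n,k}\ \subset\ \Spec_{\delta'_n(\eps)}A .
\]
\end{theorem}

For block-tridiagonal $A$ with $r>0$, the level $\delta_n'(\eps)$ is below the level $\eps+\eta_nr$ of \cite{CWL} for every $n$ and every $\eps>0$. For fixed $\eps>0$ it is $\eps+O(n^{-2})$. As $\nu(A_{n,k})\le\nu(A^+_{n,k})$, it is an admissible level for square sections too. Theorem \ref{thm:tau1} is much easier than Theorem \ref{thm:tau}. It uses the weights of \cite{CCL} and keeps the cross term, as in the IMS localisation formula \cite[\S3.1]{CFKS}.

\section{Notation and tools}\label{sec:tools}

\paragraph{The parameters.} Let $\cH$ be the real Hilbert space $L^2(0,1)$. Write $H^1:=H^1(0,1)$ and $H^1_*:=\{y\in H^1:y(0)=0\}$. Given a solution of \eqref{eq:par}, let $\phi$ and $\psi$ be the positive multiples of $\cosh\kappa t$ and $\sin\omega t$ that have norm one in $\cH$. Direct integration gives
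\[
\frac{2}{\phi(1)^2}=1+\frac{\alpha(1-\alpha)}{\kappa^2},\qquad \frac{2}{\psi(1)^2}=1+\frac{\beta(1+\beta)}{\omega^2}.
\]
So the second equation in \eqref{eq:par} says that $\phi(1)^2=\psi(1)^2=:m$, and $m<2$. For $u\in H^1$ and $y\in H^1_*$, integration by parts gives
\begin{equation}\label{eq:green}
\langle u',\phi'\rangle=\alpha\sqrt m\,u(1)-\kappa^2\langle u,\phi\rangle,\qquad
\langle y',\psi'\rangle=-\beta\sqrt m\,y(1)+\omega^2\langle y,\psi\rangle .
\end{equation}
Put $p:=\|\phi'\|$ and $q:=\|\psi'\|$. Then $p^2=\alpha m-\kappa^2$ and $q^2=\omega^2-\beta m$. Since $0\le\phi'\le\alpha\phi$, $\alpha<1$ and $\psi(0)=0$, we have
\begin{equation}\label{eq:pq}
0<p<1,\qquad q\ge\pi/2,\qquad q^2+p^2/\gamma=\omega^2-\kappa^2/\gamma .
\end{equation}

\begin{lemma}\label{lem:F}
For each $\gamma\ge1$ the system \eqref{eq:par} has a unique solution, and
\begin{equation}\label{eq:num}
\beta<0.64,\qquad\omega<1.9,\qquad\alpha+\beta<1.3 .
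\end{equation}
The map $\gamma\mapsto x$ is a continuous increasing bijection of $[1,\infty)$ onto $[0,\infty)$, and \eqref{eq:Fb} holds.
\end{lemma}

\begin{proof}
As $\alpha$ runs through $(0,1)$, the function $g:=\alpha(1-\alpha)/\kappa^2=(1-\alpha)\kappa^{-1}\tanh\kappa$ decreases from $1$ to $0$. The function $h:=\beta(1+\beta)/\omega^2=\cot^2\omega-\omega^{-1}\cot\omega$ increases from $0$ to $\infty$ on $(\pi/2,\pi)$. Neither derivative vanishes. So $g=h$ makes $\omega$ a smooth decreasing function of $\kappa$, along which $\alpha/\beta$ increases from $0$ to $\infty$ with positive derivative. This gives existence, uniqueness and smooth dependence on $\gamma$.

Since $\tanh0.89=0.7113\ldots$, the inequality $\alpha\ge0.64$ implies $\kappa>0.89$, and hence $g<0.8(1-\alpha)$. Also $-1.9\cot1.9=0.649\ldots$. If $\beta\ge0.64$, then $h>0.64\cdot1.64/1.9^2>0.29$, whereas $\alpha\ge\beta$ gives $g<0.288$. Hence $\beta<0.64$ and $\omega<1.9$. The last bound in \eqref{eq:num} is clear if $\alpha<0.64$. Otherwise $\beta(1+\beta)=\omega^2g<2.9(1-\alpha)$, so $\alpha+\beta<1+\beta(1.9-\beta)/2.9<1.3$.

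Let $E:=\gamma\omega^2-\kappa^2=\gamma q^2+p^2$. Differentiating the definitions of $\alpha$ and $\beta$ gives $d(\kappa^2)=m\,d\alpha$ and $d(\omega^2)=m\,d\beta$. With $\alpha=\gamma\beta$ this yields $dE/d\gamma=\omega^2-m\beta=q^2$. Now
\[
x^2=\frac{(\gamma-1)^2}{\gamma(\gamma+1)}E,\qquad F^2-x^2=\frac{4E}{1+\gamma},\qquad (F-x)^2=\frac{4E}{\gamma(1+\gamma)} .
\]
The first expression increases from $0$ to $\infty$. The second increases because $q>p$, and it tends to $\pi^2$ because $\omega\to\pi/2$ as $\gamma\to\infty$. The third decreases because $E\ge\gamma q^2$.
\end{proof}

\paragraph{Square roots of rank-one perturbations.} We use Hilbert's inequality \cite[Ch.~IX]{HLP} in the form $\sum_{i,j\ge1}|\xi_i\xi_j|/(i+j-1)\le\pi\sum_j|\xi_j|^2$.

\begin{lemma}\label{lem:sqrt}
Let $\Omega=\diag(\omega_j)$ act on the real space $\ell^2(\N)$, with $\omega_j\ge(j-\frac12)\pi$. Let $\ell_j^2\le L$ for all $j$, and put $\ell(\xi):=\sum\ell_j\xi_j$ and $\mathfrak m:=\sum\ell_j^2/\omega_j^2$. If $1+c\mathfrak m>0$, let $T$ be the positive self-adjoint operator with the domain of $\Omega$ and with $\|T\xi\|^2=\|\Omega\xi\|^2+c\,\ell(\xi)^2$. Then
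\[
0\le T-\Omega\le cL\quad\text{if }c\ge0,\qquad\qquad \frac{cL}{1+c\mathfrak m}\le T-\Omega\le0\quad\text{if }c\le0 .
\]
\end{lemma}

\begin{proof}
Since $\ell(\xi)^2\le\mathfrak m\|\Omega\xi\|^2$, the form is closed and positive, so $T$ exists. For positive $X$ we have $\langle X\xi,\xi\rangle=\frac2\pi\int_0^\infty\big(\|\xi\|^2-s^2\langle(X^2+s^2)^{-1}\xi,\xi\rangle\big)ds$. The rank-one resolvent formula therefore gives
\[
\langle(T-\Omega)\xi,\xi\rangle=\frac2\pi\int_0^\infty\frac{c\,s^2\,\ell\big((\Omega^2+s^2)^{-1}\xi\big)^2}{1+c\sum_j\ell_j^2/(\omega_j^2+s^2)}\,ds .
\]
The denominator lies between $1$ and $1+c\mathfrak m$. By Hilbert's inequality,
\[
\frac2\pi\int_0^\infty s^2\,\ell\big((\Omega^2+s^2)^{-1}\xi\big)^2ds=\sum_{i,j}\frac{\ell_i\ell_j\xi_i\xi_j}{\omega_i+\omega_j}\le L\|\xi\|^2 .\qedhere
\]
\end{proof}

\section{An almost invariant decomposition for translations}\label{sec:flag}

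Fix $x\ge0$ and the corresponding $\gamma$, and write $F=F(x)$. Our goal is Theorem \ref{thm:flag}. The main step is to build an orthogonal map of $\cH$ that takes $\phi$ to $\psi$, preserves values at $t=1$, and nearly commutes with differentiation. The bound $F$ will be attained at $\phi$. We begin with the orthogonal complement of $\phi$, where there is room to spare.

Put $\sigma:=\beta^2m/q^2$. By \eqref{eq:pq} and \eqref{eq:num},
\begin{equation}\label{eq:sigma}
\sigma<0.52\beta<\alpha,\qquad\beta+\sigma<0.98 .
\end{equation}
Let $\cD_-:=H^1\cap\phi^\perp$ and $\cD_+:=H^1_*\cap\psi^\perp$. Let $T_-$ on $\phi^\perp$ and $T_+$ on $\psi^\perp$ be the positive self-adjoint operators with domains $\cD_\pm$ and
\[
\|T_\pm u\|^2=\|u'\|^2-\sigma u(1)^2,\qquad u\in\cD_\pm .
\]
Their existence is confirmed in the next proof.

\begin{lemma}\label{lem:G}
There is an orthogonal map $G$ of $\phi^\perp$ onto $\psi^\perp$ such that $G\cD_-=\cD_+$, $(Gu)(1)=u(1)$ for $u\in\cD_-$, and $\|G^*T_+G-T_-\|\le2.21$.
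\end{lemma}

\begin{proof}
\emph{Step 1: two Robin bases.} The form $\|u'\|^2-\alpha u(1)^2$ on $H^1$ has ground state $\phi$. Its other eigenfunctions are $\cos\omega_j^-t$, $j\ge1$. The form $\|y'\|^2+\beta y(1)^2$ on $H^1_*$ has ground state $\psi$. Its other eigenfunctions are $\sin\omega_j^+t$, $j\ge1$. The eigenvalues are $(\omega_j^\pm)^2$, where
\[
\omega_j^-=j\pi-\arctan(\alpha/\omega_j^-),\qquad \omega_j^+=(j+\tfrac12)\pi+\arctan(\beta/\omega_j^+).
\]
Normalise these eigenfunctions and make them positive at $1$. Their squared values at $1$ are then
\[
\mu_j^-=\frac{2(\omega_j^-)^2}{(\omega_j^-)^2-\alpha(1-\alpha)},\qquad \mu_j^+=\frac{2(\omega_j^+)^2}{(\omega_j^+)^2+\beta(1+\beta)} .
\]
We use these bases to identify both $\phi^\perp$ and $\psi^\perp$ with $\ell^2(\N)$. Both $\cD_\pm$ then become $\cD:=\{\xi:\sum j^2\xi_j^2<\infty\}\subset\ell^1$. For $0\le s\le1$ put
\[
\Omega_s:=\diag\big((1-s)\omega_j^-+s\omega_j^+\big),\qquad \ell_j(s):=\big((1-s)\mu_j^-+s\mu_j^+\big)^{1/2},\qquad \ell_s(\xi):=\sum_j\ell_j(s)\xi_j .
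\]
Evaluation at $t=1$ is $\ell_0$ on $\cD_-$ and $\ell_1$ on $\cD_+$, and
\begin{equation}\label{eq:Tpm}
\|T_-\xi\|^2=\|\Omega_0\xi\|^2+(\alpha-\sigma)\ell_0(\xi)^2,\qquad \|T_+\xi\|^2=\|\Omega_1\xi\|^2-(\beta+\sigma)\ell_1(\xi)^2 .
\end{equation}

\emph{Step 2: numerical bounds.} As $2.79+\arctan(1/2.79)<\pi$, we have $\omega_1^->2.79$. For $j\ge2$ we have $j\pi-\omega_j^-<1/\omega_j^-<0.22$, and hence $j\pi-\omega_j^-<1/(j\pi-0.22)$. With $\beta<0.64$ we obtain, for all $j\ge1$,
\[
0<j\pi-\omega_j^-<\frac{0.352}{j},\qquad \omega_j^->2.79j,\qquad 0<\omega_j^+-(j+\tfrac12)\pi<\frac{0.204}{j+\frac12}.
\]
In particular, consecutive diagonal entries of $\Omega_s$ differ by less than $3.5$. Using $\alpha(1-\alpha)\le\frac14$ and $\beta(1+\beta)<1.05$, we get
\[
0<\mu_j^--2<\frac1{15j^2},\qquad 0<2-\mu_j^+<\frac{0.213}{(j+\frac12)^2}.
\]
Hence $1.9<\ell_j(s)^2<2.07$ and $\mu_j^--\mu_j^+<0.325/(j(j+1))$. Therefore
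\[
0\le\Phi_j:=\sum_{i=1}^j(\mu_i^--\mu_i^+)\le0.325\,\frac{j}{j+1},\qquad j\ge0 .
\]

\emph{Step 3: transport of the boundary functional.} Let $K_s$ be the skew-symmetric tridiagonal matrix with
\[
(K_s)_{j+1,j}:=\frac{\Phi_j}{2\ell_j(s)\ell_{j+1}(s)} .
\]
It is bounded, and norm-continuous in $s$, both on $\ell^2$ and on $\cD$. The solution of $\dot G_s=K_sG_s$, $G_0=I$, is therefore orthogonal and maps $\cD$ onto $\cD$. Applied to the sequence $(\ell_j(s))$, the matrix $K_s$ gives the sequence $(\Phi_{j-1}-\Phi_j)/(2\ell_j(s))=\dot\ell_j(s)$. Since $\cD\subset\ell^1$, it follows that $\ell_s(G_s\xi)$ is independent of $s$ for $\xi\in\cD$. So $G:=G_1$ preserves values at $1$.

On $\cD$ we have
\[
\frac d{ds}G_s^*\Omega_sG_s=G_s^*\big(\Omega_1-\Omega_0+\Omega_sK_s-K_s\Omega_s\big)G_s .
\]
The bracket is a symmetric tridiagonal matrix. Its $j$th diagonal entry is $\omega_j^+-\omega_j^->\pi/2$. Its $(j+1,j)$ entry has modulus at most $\frac{3.5\cdot0.325}{3.8}\frac j{j+1}<0.3\frac j{j+1}$. So its $j$th absolute row sum is at most
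\[
\frac\pi2+0.6+\frac{0.052}{j}+\frac{0.204}{j+\frac12}-\frac{0.3}{j+1}<2.21,
\]
and its quadratic form is at least $\pi/2-0.6>0.97$ on unit vectors. Integration over $s$ gives
\begin{equation}\label{eq:GOG}
0.97\le G^*\Omega_1G-\Omega_0\le2.21 .
\end{equation}

\emph{Step 4: the rank-one terms.} We have $\sum\mu_j^+/(\omega_j^+)^2<2\pi^{-2}\sum_{j\ge1}(j+\frac12)^{-2}=1-8/\pi^2<0.19$. By \eqref{eq:sigma}, \eqref{eq:Tpm} and Lemma \ref{lem:sqrt}, the operators $T_\pm$ exist and
\[
0\le T_--\Omega_0\le2.07(\alpha-\sigma),\qquad -2.46(\beta+\sigma)\le T_+-\Omega_1\le0 .
\]
By \eqref{eq:num} and \eqref{eq:sigma},
\[
2.07(\alpha-\sigma)+2.46(\beta+\sigma)=2.07(\alpha+\beta)+0.39(\beta+\sigma)<3.08 .
\]
With \eqref{eq:GOG}, this gives $-2.11\le G^*T_+G-T_-\le2.21$.
\end{proof}

\begin{proposition}\label{prop:W}
There are an orthogonal operator $W_1$ on $\cH$, an isometry $W_2$ on $\cH$, and a unit vector $\chi$ spanning $(\ran W_2)^\perp$, with the following properties.
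\begin{enumerate}
\item[(i)] $W_1$ maps $H^1$ onto $H^1_*$, and $(W_1u)(1)=u(1)$.
\item[(ii)] For $u\in H^1$, the quantities $z:=W_2^*(W_1u)'-u'$ and $z_0:=\langle(W_1u)',\chi\rangle$ satisfy
\[
\|z\|^2+(1+\gamma)z_0^2\le F^2\|u\|^2,\qquad \tfrac14\|z\|^2+z_0^2\le6\|u\|^2 .
\]
\item[(iii)] $w\in H^1$ if and only if $W_2^*w\in H^1_*$, and then $(W_2^*w)(1)=w(1)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $W_1\phi:=\psi$ and $W_1:=G$ on $\phi^\perp$. Then (i) holds.

Put $e:=\phi'/p$, $\tilde e:=\psi'/q$, $c:=p/(\gamma q)\in(0,1)$ and $s:=\sqrt{1-c^2}$. Define $d_-:\cD_-\to\cH$ and $d_+:\cD_+\to\tilde e^\perp$ by
\[
d_-u:=u'-(1-s)\langle u',e\rangle e,\qquad d_+y:=y'-\langle y',\tilde e\rangle\tilde e .
\]
The map $d_-$ is bijective because $s>0$ and $\phi$ is not orthogonal to the constants. The map $d_+$ is bijective because differentiation maps $H^1_*$ bijectively onto $\cH$ and takes $\psi$ to $q\tilde e$. By \eqref{eq:green}, for $u\in\cD_-$ and $y\in\cD_+$,
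\begin{equation}\label{eq:comp}
c\langle u',e\rangle=\sqrt\sigma\,u(1),\qquad \langle y',\tilde e\rangle=-\sqrt\sigma\,y(1).
\end{equation}
Hence $\|d_-u\|=\|T_-u\|$ and $\|d_+y\|=\|T_+y\|$. So $d_\pm=V_\pm T_\pm$, with orthogonal maps $V_-:\phi^\perp\to\cH$ and $V_+:\psi^\perp\to\tilde e^\perp$. Put $V:=V_+GV_-^*$. By Lemma \ref{lem:G},
\begin{equation}\label{eq:v}
v:=V^*d_+Gu-d_-u\qquad\text{satisfies}\qquad\|v\|\le2.21\|u\|,\qquad u\in\cD_- .
\end{equation}

Define $J:\cH\to\cH\oplus\R$ by $J(v_\perp+ae):=(v_\perp+sae,\,ca)$, for $v_\perp\perp e$ and $a\in\R$. This is an isometry onto the orthogonal complement of $(-ce,s)$. Let $W:\cH\oplus\R\to\cH$ be the orthogonal map with $WJ=V$ and $W(-ce,s)=\tilde e$. Define $W_2$ and $\chi$ by $W(w,a)=W_2w+a\chi$. Then
\[
(z,z_0)=W^*(W_1u)'-(u',0).
\]
For $u=\phi$, since $p=\gamma qc$, this vector is
\[
Z:=q\big(-(1+\gamma)ce,\ s\big).
\]
For $u\in\cD_-$, let $y=Gu$ and $a=\langle u',e\rangle$. By \eqref{eq:comp}, $y'=d_+y-ca\tilde e$. So, with $v$ as in \eqref{eq:v},
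\[
(z,z_0)=JV^*d_+y+(c^2ae-u',\,-csa)=JV^*d_+y-Jd_-u=Jv .
\]

Give $\cH\oplus\R$ the inner product with norm $|(z,z_0)|^2:=\|z\|^2+(1+\gamma)z_0^2$. In this inner product $Z$ is orthogonal to $\ran J$. By \eqref{eq:pq},
\[
|Z|^2=(1+\gamma)q^2(1+\gamma c^2)=F^2,\qquad |Jv|^2=\|v\|^2+\gamma c^2\langle v,e\rangle^2\le(1+\gamma c^2)\|v\|^2 .
\]
Since $2.21^2<\pi^2/2\le(1+\gamma)q^2$, the first inequality in (ii) follows. It implies $z_0^2\le\omega^2\|u\|^2$. The first component of $Z$ has norm $qc+p\le2p<2$, so $\|z\|^2\le(4+2.21^2)\|u\|^2$. With $\omega<1.9$, this gives the second inequality.

For (iii), note that $w\in H^1$ with $w(1)=a$ if and only if $y\mapsto\langle y',w\rangle-ay(1)$ is $L^2$-bounded on $H^1_*$. Likewise, $\tilde w\in H^1_*$ with $\tilde w(1)=a$ if and only if $u\mapsto\langle u',\tilde w\rangle-au(1)$ is $L^2$-bounded on $H^1$. Take $y=W_1u$ and $\tilde w=W_2^*w$. By (i), the two functionals differ by $\langle z,\tilde w\rangle+z_0\langle\chi,w\rangle$, which is $L^2$-bounded in $u$ by (ii).
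\end{proof}

From now on all spaces are complex, and real operators are extended by complex linearity. Let $R_s$ be translation on $L^2(\R;\C^2)$, so that $(R_sf)(t)=f(t-s)$.

\begin{theorem}[\bf The decomposition]\label{thm:flag}
There are orthogonal projections $P_1,P_2,P_3$ on $L^2(\R;\C^2)$, with sum $I$, that have the following properties.
\begin{enumerate}
\item[(a)] The range of $P_2$ is spanned by a unit vector $\varphi$ supported in $[-1,1]$. Each $P_j$ commutes with multiplication by the indicator function of any measurable $S\supset(-1,1)$.
\item[(b)] Let $P:=P_1+P_2$, $Q:=P_2+P_3$ and $\Lambda:=P_1+\sqrt{F/(F-x)}\,P_2+P_3$. For every $s\in\R$,
\[
Q(R_s-I)P=N_s+N_s',\qquad\text{with}\quad\|\Lambda N_s\Lambda\|\le\tfrac12F|s|,\quad\|N'_s\|\le3s^2 .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
We define an isometry $U$ of $L^2(\R)$. For $|t|>1$ put $(Uf)(t):=\operatorname{sign}(t)f(t)$. On $(-1,1)$, suppose that the even and odd parts of $f$ restrict to $u$ and $v$ on $(0,1)$. Let $Uf$ be the function whose odd part restricts to $W_1u$ and whose even part restricts to $W_2v$. Then $U$ interchanges even and odd functions. The space $(\ran U)^\perp$ is spanned by $\chi_0$, the even extension of $\chi/\sqrt2$, taken to be zero outside $[-1,1]$.

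By Proposition \ref{prop:W}(i) and (iii), both $U$ and $U^*$ preserve $H^1(\R)$, since the one-sided values at $\pm1$ match. Applying (iii) with $w=\chi$ gives $\chi\in H^1$ and $\chi(1)=0$, so $\chi_0\in H^1(\R)$. Put
\[
\iota_\pm f:=(Uf,\pm f)/\sqrt2,\qquad\varphi:=(\chi_0,0),\qquad P_1:=\iota_+\iota_+^*,\qquad P_3:=\iota_-\iota_-^*,
\]
and let $P_2$ be the projection onto $\C\varphi$. These three projections sum to $I$ and preserve $H^1(\R;\C^2)$. They do not mix $(-1,1)$ with its complement, and on the complement they act pointwise. So (a) holds.

Let $D=d/dt$. Its off-diagonal blocks are given by
\[
K:=\iota_-^*D\iota_+=\iota_+^*D\iota_-=\tfrac12(U^*DU-D),\qquad \zeta:=\iota_\pm^*D\varphi=U^*\chi_0'/\sqrt2 .
\]
Here $\zeta$ is even, and $K$ is skew-symmetric and interchanges even and odd functions. Let $f\in H^1(\R)$ be even, let $u=f|_{(0,1)}$, and let $z,z_0$ be as in Proposition \ref{prop:W}. Then $Kf$ is the odd extension of $z/2$, zero outside $[-1,1]$. Also $|\langle f,\zeta\rangle|=|z_0|$ and $\|f\|^2\ge2\|u\|^2$. So Proposition \ref{prop:W}(ii) gives, for even $f$,
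\begin{equation}\label{eq:even}
\|Kf\|^2+\tfrac{1+\gamma}2|\langle f,\zeta\rangle|^2\le\tfrac14F^2\|f\|^2,\qquad \|Kf\|^2+2|\langle f,\zeta\rangle|^2\le6\|f\|^2 .
\end{equation}
For $\lambda>0$ consider
\[
\mathcal K_\lambda(f,a):=\big(Kf+\lambda a\zeta,\ -\lambda\langle f,\zeta\rangle\big)\qquad\text{on }L^2(\R)\oplus\C .
\]
This operator is skew-symmetric and interchanges the subspaces (even functions)$\,\oplus\,0$ and (odd functions)$\,\oplus\,\C$. Its norm therefore equals its norm on the first of these subspaces.

Let $\Delta:=QDP$. Since $\varphi$ is real, $P_2DP_2=0$, so $\Delta$ is the strictly lower triangular part of $D$. We have $F/(F-x)=(1+\gamma)/2$. In the coordinates given by $\iota_\pm$ and $\varphi$, the operator $\Lambda\Delta\Lambda$, taken from $\ran P$ to $\ran Q$, is $\mathcal K_\lambda$ with $\lambda^2=(1+\gamma)/2$. Passing to the sum and difference of the first and third coordinates shows that $\Delta-\Delta^*$ is unitarily equivalent to $\mathcal K_{\sqrt2}\oplus(-K)$. Hence \eqref{eq:even} gives
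\[
\|\Lambda\Delta\Lambda\|\le F/2,\qquad\|\Delta-\Delta^*\|^2\le6 .
\]

The operator $D_0:=D-(\Delta-\Delta^*)=\sum_jP_jDP_j$ is skew-adjoint. The unitary group $R^0_s:=e^{-sD_0}$ commutes with each $P_j$ and fixes $\varphi$, so $Q(R_s^0-I)P=0$. Since $R_s=e^{-sD}$, Duhamel's formula gives
\[
R_s=R^0_s-\int_0^sR^0_{s-t}(\Delta-\Delta^*)R_t\,dt,\qquad\text{and so}\qquad\|R_t-R_t^0\|\le\sqrt6\,|t| .
\]
Replacing $R_t$ by $R^0_t$ in the integral thus makes an error of norm at most $3s^2$. As $Q(\Delta-\Delta^*)P=\Delta$, and $\Lambda$ commutes with $R^0_t$, part (b) holds with $N_s:=-\int_0^sR^0_{s-t}\Delta R^0_t\,dt$.
\end{proof}

\section{Proofs of the inclusions}\label{sec:proofs}

Subtracting $\lambda I$ from $A$ does not change $\rho_1$ or $\rho_2$. In both proofs we may therefore take $\lambda=0$, and fix a unit vector $\xi\in Y:=\bigoplus_i\C^{m_i}$ with $\|A\xi\|\le\eps$.

\begin{proof}[\bf Proof of Theorem \ref{thm:tau}]
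The case $\rho_1=0$ is trivial. Otherwise take $x=n\eps/\rho_1$ in Theorem \ref{thm:flag}, and put $h:=2/n$ and $\delta:=\delta_n(\eps)$. Suppose, for a contradiction, that $\nu_*:=\min_k\nu(A_{n,k})>\delta$.

\emph{Step 1: one operator containing all the sections.} On $L^2(\R;\C^2)\otimes Y$ let
\[
\mathbf A:=\sum_dR_{dh}\otimes A^{(d)}=I\otimes A+\sum_{d\ne0}(R_{dh}-I)\otimes A^{(d)} .
\]
We write $P_j$, $P$, $Q$ and $\Lambda$ also for their tensor products with $I_Y$. An element of the space has components $f_i\in L^2(\R;\C^2\otimes\C^{m_i})$, $1\le i\le N$. In the $i$th component substitute $t=-1+h(i-\theta)$. In the variable $\theta$, the operator $\mathbf A$ is pointwise multiplication by $I_2\otimes A$.

Let $k(\theta)$ be the integer in $[0,N-n]$ nearest to $\lfloor\theta\rfloor$. Let $\Pi$ be the projection that, for each $\theta$, keeps only the components with $k(\theta)<i\le k(\theta)+n$. Then $\mathbf T:=\Pi\mathbf A|_{\ran\Pi}$ is pointwise multiplication by $I_2\otimes A_{n,k(\theta)}$. Hence
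\begin{equation}\label{eq:low}
\|\mathbf Tf\|\ge\nu_*\|f\|\quad\text{and}\quad\|\mathbf T^*f\|\ge\nu_*\|f\|,\qquad f\in\ran\Pi .
\end{equation}
If $|t|<1$, then $\theta<i<\theta+n$, and so $k(\theta)<i\le k(\theta)+n$. In the variable $t$, therefore, $\Pi$ multiplies each $f_i$ by the indicator of a set containing $(-1,1)$. By Theorem \ref{thm:flag}(a), $\Pi$ commutes with each $P_j$, and $\varphi\otimes\xi\in\ran\Pi$.

\emph{Step 2: the lower triangular part is small.} Let $f\in\ran P_1+\C(\varphi\otimes\xi)$ and $g\in\ran Q$. Since $QP=P_2$, Theorem \ref{thm:flag}(b) gives
\[
|\langle\mathbf Af,g\rangle|\le\frac{\rho_1}n\Big(x\|P_2f\|\|P_2g\|+F\|\Lambda^{-1}f\|\|\Lambda^{-1}g\|\Big)+\frac{12\rho_2}{n^2}\|f\|\|g\| .
\]
Now $x\|P_2f\|^2+F\|\Lambda^{-1}f\|^2=F\|f\|^2$, and the same holds for $g$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:up}
\|Q\mathbf Af\|\le\delta\|f\| .
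\end{equation}
The same argument, applied to $\mathbf A^*=\sum_dR_{-dh}\otimes(A^{(d)})^*$, gives $\|Q\mathbf A^*f\|\le\delta\|f\|$ for $f\in\ran P_1$.

\emph{Step 3: correcting the trial vector.} Let $\mathbf T_1$ be the compression of $\mathbf T$ to $\ran(P_1\Pi)$. For $f$ in this space, \eqref{eq:low} and \eqref{eq:up} give
\[
\|\mathbf T_1f\|^2=\|\mathbf Tf\|^2-\|Q\mathbf Tf\|^2\ge(\nu_*^2-\delta^2)\|f\|^2 .
\]
The same bound holds for $\mathbf T_1^*$, so $\mathbf T_1$ is invertible. Put
\[
f:=\varphi\otimes\xi-\mathbf T_1^{-1}P_1\mathbf T(\varphi\otimes\xi).
\]
Then $f\neq0$ and $P_1\mathbf Tf=0$. By \eqref{eq:low} and \eqref{eq:up},
\[
\nu_*\|f\|\le\|\mathbf Tf\|=\|Q\mathbf Tf\|\le\delta\|f\|,
\]
which is a contradiction. The last sentence of the theorem follows from \eqref{eq:Fb}.
\end{proof}

Step 3 is where we use that the sections are square. A scalar cut-off corresponds to using $\varphi\otimes\xi$ without the correction term.

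\begin{proof}[\bf Proof of Theorem \ref{thm:tau1}]
The second inclusion holds because $\nu(A)\le\nu(A^+_{n,k})$. For the first, let $w\in\ell^2(\Z)$ be the unit vector proportional to $\sin(j\pi/(n+1))$ for $1\le j\le n$, and zero otherwise. Let $S$ be the right shift on $\ell^2(\Z)$. Then $\|Sw-w\|=\eta_n$, so
\[
\|S^dw-w\|\le|d|\eta_n,\qquad|\langle S^dw-w,w\rangle|=\tfrac12\|S^dw-w\|^2\le\tfrac12d^2\eta_n^2 .
\]
For $l\in\Z$ put $\xi^l:=(w_{i-l}\xi_i)_{i=1}^N$. Then $\sum_l\|\xi^l\|^2=1$, and
\[
\sum_l\|A\xi^l\|^2=\Big\|w\otimes A\xi+\sum_{d\ne0}(S^dw-w)\otimes A^{(d)}\xi\Big\|^2\le\eps^2+\eps\eta_n^2\rho_2+\eta_n^2\rho_1^2 .
\]
So some $\xi^l\ne0$ satisfies $\|A\xi^l\|\le\delta_n'(\eps)\|\xi^l\|$. Its support lies in $\{k+1,\dots,k+n\}$ for some $k$ with $0\le k\le N-n$.
\end{proof}

\section{Examples}\label{sec:examples}

We first give a differential operator for which the value $F(x)$ is attained. We then imitate it, boundary conditions included, by block Toeplitz matrices. For $x=0$ the coefficient matrix $M$ below is a $2\times2$ Jordan block. It enters much as in Malyshev's formula for the distance to the matrices with a multiple eigenvalue \cite{Mal}, although we do not use that formula.

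\subsection{A Dirac operator}

Fix $x\ge0$ and put $\delta:=F(x)/2$ and $\delta_\pm:=\delta\pm x/2$. Then $\delta_+=\gamma\delta_-$. By \eqref{eq:par} and \eqref{eq:F} we may define
\[
\varpi:=\frac{\kappa^2}{\delta_+}+\delta=\frac{\omega^2}{\delta_-}-\delta,\qquad \varrho:=\frac\alpha{\delta_+}=\frac\beta{\delta_-},\qquad M:=\begin{pmatrix}0&\varpi\\x/2&0\end{pmatrix}.
\]
Let $\xi_L:=(-\varrho,1)^T$ and $\xi_R:=(1,-\varrho)^T$.

\begin{lemma}\label{lem:dirac}
If $f\in H^1((-1,1);\C^2)$, $f(-1)\in\C\xi_L$ and $\xi_R^*f(1)=0$, then $\|f'-Mf\|\ge\delta\|f\|$.
\end{lemma}

\begin{proof}
The boundary conditions read $f_1(\pm1)=\pm\varrho f_2(\pm1)$. With them, the operator
\[
Hf:=\big(\tfrac x2f_1-f_2',\ f_1'-\varpi f_2\big)
\]
is self-adjoint with compact resolvent, and $\|Hf\|=\|f'-Mf\|$. It has the eigenvalue $-\delta$, with $f_2=\cosh\kappa t$ and $f_1=f_2'/\delta_+$. It has the eigenvalue $\delta$, with $f_2=\sin\omega t$ and $f_1=-f_2'/\delta_-$.

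For real solutions of $Hf=Ef$, the Pr\"ufer angle $\vartheta$, given by $\tan\vartheta=f_1/f_2$, satisfies
\[
\vartheta'=(\varpi+E)\cos^2\vartheta+(E-\tfrac x2)\sin^2\vartheta .
\]
With $\vartheta(-1)=-\arctan\varrho$, the value $\vartheta(1)$ is therefore strictly increasing in $E$. At $E=-\delta$ it is $\arctan\varrho$, since $f_2$ has no zero. At $E=\delta$ it is $\arctan\varrho+\pi$, since $\vartheta'>0$ and $f_2$ has exactly one zero. So $H$ has no eigenvalue in $(-\delta,\delta)$.
\end{proof}

\subsection{Block Toeplitz matrices}

\begin{proof}[\bf Proof of Theorem \ref{thm:opt}]
By taking adjoints we may assume that $a\ge b$. Choose $b'\in(0,b)$ so close to $b$ that $r':=a+b'$ satisfies $yr/r'<F(x)$. Given $n$, put $h:=2/n$ and $g:=n^{-1/3}$. Let $T_N$ be the block Toeplitz matrix that maps $u=(f_j,w_j)_{j=1}^N\in(\C^2\times\C)^N$ to $(v_j,\tilde v_j)_{j=1}^N$, where
\begin{align}
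v_j&=-af_{j-1}+\Big(a-b'-r'hM+\frac{g^2}{b}\xi_L\xi_R^*\Big)f_j+b'f_{j+1}+gw_j\xi_L,\label{eq:row1}\\
\tilde v_j&=g\,\xi_R^*f_j+b\,w_{j+1},\label{eq:row2}
\end{align}
and $f_0=f_{N+1}=0$, $w_{N+1}=0$. Then $r_L=a$ and $r_U=b$, and every section of $n$ blocks equals $T_n$. Testing with the constant sequence $f_j=(1,0)^T$, $w_j=-g/b$, shows that
\begin{equation}\label{eq:TN}
\limsup_{N\to\infty}\nu(T_N)\le r'hx/2\le xr/n .
\end{equation}
The first assertion follows, with $A=T_N$, once we show that
\begin{equation}\label{eq:Tn}
\nu(T_n)>yr/n\quad\text{for all large }n.
\end{equation}

Suppose that \eqref{eq:Tn} fails along a sequence of $n$. For these $n$ choose $u$ with $\|u\|^2=1/h$ and $\|T_nu\|\le\frac12yr\,h^{1/2}$. Below, $C_0$ denotes constants independent of $n$. Put
\[
\tilde f_j:=af_j+b'f_{j+1}\quad(1\le j\le n),\qquad e_j:=f_j-f_{j-1}\quad(2\le j\le n+1).
\]
Use \eqref{eq:row2} to eliminate $w_j$ from \eqref{eq:row1}. For $2\le j\le n$ this gives
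\begin{equation}\label{eq:diff}
\nabla_j:=\tilde f_j-\tilde f_{j-1}=ae_j+b'e_{j+1}=r'hMf_j+v_j-\frac gb\,\tilde v_{j-1}\xi_L-\frac{g^2}b\,\xi_L\xi_R^*e_j .
\end{equation}
Since $b'<a$ and $e_{n+1}=-f_n=-\tilde f_n/a$, we have
\[
\|e\|\le C_0(\|\nabla\|+|\tilde f_n|),\qquad \max_j|\tilde f_j|\le C_0+n^{1/2}\|\nabla\|,\qquad \|\nabla\|\le C_0(n^{-1/2}+g^2\|e\|).
\]
As $g^2n^{1/2}\to0$, it follows that $\|\nabla\|=O(n^{-1/2})$, and that $\|e\|$ and $\max_j|\tilde f_j|$ are bounded. In particular, the last two terms in \eqref{eq:diff} have $\ell^2$-norm $o(h^{1/2})$.

Interpolate the values $\tilde f_j/r'$ linearly between the points $-1+jh$, and by a constant on $[-1,-1+h]$. The interpolants are bounded in $H^1$, so a subsequence converges weakly in $H^1$, and uniformly, to some $f$. Since $\tilde f_j-r'f_j=b'e_{j+1}$, the step functions with values $f_j$ also converge to $f$ in $L^2$. Dividing \eqref{eq:diff} by $r'h$ and using weak lower semicontinuity of the norm, we obtain
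\begin{equation}\label{eq:limit}
\|f'-Mf\|\le\frac{yr}{2r'}<\delta .
\end{equation}

Next we find the boundary values of $f$. For $j=n$, \eqref{eq:row2} gives $|\xi_R^*f_n|\le C_0n^{-1/2}/g\to0$. As $\tilde f_n=af_n$, this yields $\xi_R^*f(1)=0$. Solving $ae_j+b'e_{j+1}=\nabla_j$ backwards from $j=n$ shows that $e_2\to0$, so $f_1\to f(-1)$. Then \eqref{eq:row1} for $j=1$ gives $af_1+gw_1\xi_L\to0$. Hence $f(-1)\in\C\xi_L$ and $|w_1|\le C_0/g$.

By \eqref{eq:row2}, $\sum_{j\ge2}|w_j|^2\le C_0(n^{-1}+g^2n)$. So $h\sum_j|w_j|^2\to0$, and $\|f\|=1$. Now \eqref{eq:limit} contradicts Lemma \ref{lem:dirac}. This proves \eqref{eq:Tn}.

Finally let $a=b$. Replace each block $t_{ij}$ of $T_N$ by $\left(\begin{smallmatrix}0&t_{ij}\\t_{ji}^*&0\end{smallmatrix}\right)$. The resulting matrix $\mathcal T_N$ is Hermitian and block-tridiagonal, with $r_L=r_U=a$. It has the eigenvalue $\nu(T_N)$, and its sections of $n$ blocks have smallest singular value $\nu(T_n)$. Let $\lambda_N:=\max\{\nu(T_N)-xr/n,0\}$, which tends to $0$ by \eqref{eq:TN}. For large $N$, the matrix $A=\mathcal T_N-\lambda_NI$ has the required properties with $\eps=xr/n$.
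\end{proof}

\subsection{The Jordan block and the second-order term}

Let $V_N$ be the nilpotent Jordan block of order $N$, with scalar blocks, so that $r=1$. Fix $\eps>0$ and put $\lambda=1+\eps$. By \cite[\S5.1.1]{CWL},
\[
\nu(V_n-\lambda I)^2=\eps^2+2\lambda(1-\cos t_n),
\]
where $t_n\in[\frac\pi{2n+1},\frac\pi{n+1})$ solves $\lambda\sin((n+1)t)=\sin nt$. Here $nt_n\to\pi$. So $\nu(V_N-\lambda I)\to\eps$ as $N\to\infty$, while
\[
\nu(V_n-\lambda I)=\eps+\frac{\pi^2(1+\eps)}{2\eps n^2}+o(n^{-2}).
\]
The level $\delta'_n(\eps)$ has the same expansion. For fixed $\eps>0$, the $n^{-2}$ term of Theorem \ref{thm:tau1} is therefore best possible in terms of $r$, for rectangular and for square sections. Since $F(n\eps)/n\le\eps+\pi^2/(2\eps n^2)$, the example also shows that the term $12\rho_2/n^2$ in Theorem \ref{thm:tau} cannot be omitted: $12$ cannot be replaced by a number below $\pi^2/2$.

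\section{Conclusion and open problems}\label{sec:concl}

We have found the optimal level for the $\tau$ method to leading order, throughout the range $\eps=xr/n$. In particular, the constant $\pi$ of \cite{CCL,CWL,CLS} becomes $c_*\approx2.3636$. The proof of Theorem \ref{thm:tau} uses finite dimension only to choose $\xi$ and to obtain the two bounds in \eqref{eq:low} from one. With $k(\theta)=\lfloor\theta\rfloor$, and applied to both $A$ and $A^*$, it extends to bi-infinite matrices with Hilbert space operator entries and $\rho_2<\infty$. In that setting it gives $\inf_k\|A_{n,k}^{-1}\|^{-1}\le\delta_n(\|A^{-1}\|^{-1})$, where $\|E^{-1}\|^{-1}:=0$ for non-invertible $E$.

The following questions are not settled here.
\begin{enumerate}
\item What is $\delta_n^{\rm opt}(\eps)$ for each finite $n$? Our result is asymptotically sharp, not exact.
\item Is $c_*$ also needed at $\eps=0$ exactly when $r_L\ne r_U$? Theorem \ref{thm:opt} gives this for arbitrarily small $\eps>0$. For $x=0$ the bi-infinite version of $T_N$ is singular, so only the case of finite matrices is in doubt.
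\item Is a smaller constant possible for scalar entries, or for the larger set that includes the corner sections? Our examples have blocks of order $3$ or $6$, and they concern only the sections of exactly $n$ blocks.
\end{enumerate}

\end{document}
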